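\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conditionS}{Condition S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathsf N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cc}{\mathsf c}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title{Differentiability of Complete Spectral Asymptotics\\ for Periodic Schr\"odinger Operators}
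\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrated density of states $\N(\lambda)$ of the operator $-\Delta+V$ with a smooth periodic potential in $\R^d$, $d\ge2$, has a complete asymptotic expansion as $\lambda\to+\infty$. We determine in what sense this expansion can be differentiated, answering a question of V.~Ivrii.

Pointwise it cannot, in any dimension: for a generic potential on a rational lattice (on any lattice if $d\ge5$) the density of states $\N'$ has no polynomial bound in $L^p(\lambda,\lambda+1)$ for any $p>1$. On the other hand, for every potential and every lattice the differentiated expansion holds to all orders in $L^1(\lambda,\lambda+1)$, and it holds pointwise as a lower bound with an error $O(\lambda^{-1/2+\sigma})$, $\sigma>0$. For $d\ge3$ the exponent $-1/2$ cannot be improved.
\end{abstract}

\section{Introduction}

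\subsection{Preliminary remarks}

This work grew out of the question with which V.~Ivrii ends his paper \cite{Iv1}. The question concerns the expansion obtained by L.~Parnovski and R.~Shterenberg \cite{PS1,PS2}.

Let $\Gamma\subset\R^d$, $d\ge2$, be a lattice, let $\Gamma^*$ be its dual, and let
$V(x)=\sum_{\theta\in\Gamma^*}b_\theta e^{i\theta\cdot x}$
be real and smooth. The operator $A=-\Delta+V$ is the direct integral over $q\in\R^d/\Gamma^*$ of the operators
\begin{equation}
(A(q)u)(\xi)=|\xi|^2u(\xi)+\sum_{\theta}b_\theta u(\xi-\theta),\qquad u\in\ell^2(q+\Gamma^*).
\end{equation}
If $\lambda_1(q)\le\lambda_2(q)\le\dots$ are their eigenvalues, the \emph{integrated density of states} is
\begin{equation}
\N(\lambda)=(2\pi)^{-d}\int_{\R^d/\Gamma^*}\#\{j\colon\lambda_j(q)\le\lambda\}\,dq.
\end{equation}
It is absolutely continuous \cite{Th,Ku}, and $g=\N'$ is the \emph{density of states}.

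By \cite{PS2}, $\N(\lambda)\sim\sum_{n\ge0}\kappa_n\lambda^{d/2-n}$ as $\lambda\to+\infty$. Fix a smooth function $\cN$ which has this expansion and whose derivatives have the termwise differentiated expansions. Then
\begin{equation}\label{PS}
\N(\lambda)=\cN(\lambda)+O(\lambda^{-\infty}).
\end{equation}
Hence the difference quotients of $\N$ and $\cN$ with a step $\nu\ge\lambda^{-M}$ agree up to $O(\lambda^{-\infty})$. Ivrii asks \cite[Subsection~3.3]{Iv1} whether smaller steps are allowed and, in particular, whether
\begin{equation}\label{question}
g(\lambda)=\cN'(\lambda)+O(\lambda^{-\infty}).
\end{equation}

For $d=1$ spectral gaps rule this out. For $d\ge2$ there are no gaps at high energy \cite{Pa}, a fact which \eqref{question} would itself imply (cf.\ \cite{Iv3}). For $d=2$ there is another elementary obstruction: a saddle point of a band function gives a logarithmic singularity of $g$ \cite{vH}, and a potential $V(x_1)$ with infinitely many open gaps has such points at arbitrarily high energies. For $d\ge3$, however, non-degenerate critical points leave $g$ continuous, and neither obstruction applies.

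For decaying potentials differentiated asymptotics are known; see \cite{Iv2}. For general periodic potentials the only result we know is that of S.~Morozov, L.~Parnovski and I.~Pchelintseva \cite{MPP}:
\begin{equation}\label{MPP}
g(\lambda)\ge(1-o(1))\,\cN'(\lambda).
\end{equation}

We use \eqref{PS} as a black box. We also borrow the perturbation series for non-resonant eigenvalues \cite{FKT,Ka}, Bourgain's lemma on chains of lattice points near a sphere \cite{Bo,BM}, and the complex shift of the quasimomentum \cite{Th,Ge}; what we need of these is proved below. Proposition~\ref{p-loc} is a stationary counterpart of the absence of propagation in $\xi$ established in \cite{Iv1}.

\subsection{Main Theorems}

The negative result needs many points of a shifted lattice very close to one sphere.

\begin{conditionS}
For any non-empty open sets $U_1,\dots,U_n\subset S^{d-1}$ and any $\epsilon>0$ there are $k>1/\epsilon$ and points $\xi_1,\dots,\xi_n$, congruent modulo $\Gamma^*$, such that $\xi_j/|\xi_j|\in U_j$ and $\bigl||\xi_j|^2-k^2\bigr|<\epsilon k^{-2}$.
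\end{conditionS}

\begin{remark}\label{r-S}
Condition S holds for every \emph{rational} lattice, that is, a lattice on which all inner products are rational multiples of one number. In particular, it holds for $\Z^d$ and for the other cubic lattices. It also holds for a residual set of lattices in every dimension, and for all lattices if $d\ge5$. We prove this in Subsection~\ref{s-lattices}.
\end{remark}

\begin{theorem}\label{t-above}
Let $d\ge2$, let Condition S hold, and let $\nu_0(\lambda)=O(\lambda^{-\infty})$ be a given positive function. Then all $V$ in a dense $G_\delta$ subset of $C^\infty(\R^d/\Gamma;\R)$ have the following property. For every integer $m\ge1$ there are $\lambda>m$ and $\nu$ such that
\begin{equation}\label{spike}
\nu_0(\lambda)<\nu<\lambda^{-m},\qquad \N(\lambda+\nu)-\N(\lambda-\nu)>\nu^{1/m}.
\end{equation}
\end{theorem}

By H\"older's inequality \eqref{spike} gives $\|g\|_{L^p(\lambda-\nu,\lambda+\nu)}\ge\frac12\nu^{1/m+1/p-1}$. Thus \eqref{question} fails, and \eqref{MPP} has no counterpart from above:

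\begin{corollary}
For these potentials $\displaystyle\limsup_{\lambda\to+\infty}\lambda^{-M}\|g\|_{L^p(\lambda,\lambda+1)}=\infty$ for all $M$ and all $p\in(1,\infty]$.
\end{corollary}

At the remaining exponent $p=1$ the answer is positive, with no condition on $V$ or $\Gamma$.

\begin{theorem}\label{t-mean}
For every lattice and every smooth real periodic potential
\begin{equation}
\int_\lambda^{\lambda+1}|g(\tau)-\cN'(\tau)|\,d\tau=O(\lambda^{-\infty}).
\end{equation}
\end{theorem}

Chebyshev's inequality then gives

\begin{corollary}
Asymptotics \eqref{question} holds outside a set $\mathcal E$ of energies such that $\mes(\mathcal E\cap[\lambda,\infty))=O(\lambda^{-\infty})$.
\end{corollary}

Finally, a part of \eqref{question} survives without any exceptional set, and for $d\ge3$ we find how large this part is.

\begin{theorem}\label{t-below}
\textup{(i)} For every lattice, every smooth real periodic potential and every $\sigma>0$
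\begin{equation}\label{below}
g(\lambda)\ge\cN'(\lambda)-C_\sigma\lambda^{-1/2+\sigma}\qquad\text{for almost all large }\lambda.
\end{equation}

\textup{(ii)} For every $d\ge3$ there is a smooth real $\pi\Z^d$-periodic potential for which \eqref{below} fails with every $\sigma<0$.
\end{theorem}

Thus the relative error $o(1)$ in \eqref{MPP} becomes $O(\lambda^{-(d-1)/2+\sigma})$.

\subsection{Plan of the paper}

In Section~\ref{s-above} we prove Theorem~\ref{t-above}. We first construct a matrix pencil with an eigenvalue which is flat to a prescribed order. We then realize it inside $A(q)$: small low harmonics bring many plane waves to the same energy, and still smaller high harmonics couple them.

In Section~\ref{s-pos} we prove Theorems~\ref{t-mean} and~\ref{t-below}(i). Where all waves with energy near $E$ travel in roughly one direction, their contribution to $g$ is smooth, and \eqref{PS} can be differentiated. The other quasimomenta contribute non-negatively to $g$. We bound the loss caused by discarding them, both on average in $E$ and for each $E$.

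Section~\ref{s-disc} contains the proofs of Theorem~\ref{t-below}(ii) and Remark~\ref{r-S}, and the questions which remain open.

\section{Proof of Theorem~\ref{t-above}}\label{s-above}

\subsection{Preliminary analysis}

If $|V-V'|\le w$, the band functions of the two operators differ by at most $w$. Since $\N$ is continuous in $\lambda$, it is therefore continuous in $V$. So for each $m$ the potentials satisfying \eqref{spike} with some $\lambda>m$ and $\nu$ form an open set. By Baire's theorem it suffices to show that this set is dense. This follows from the next statement with $\ell+1>3dm$.

\begin{proposition}\label{p-dense}
Let Condition S hold. Let $V_0$ be a real trigonometric polynomial, let $\ell\ge1$ and $s\ge2$ be integers, and let $\epsilon>0$. Then there are a sequence $k\to\infty$, real trigonometric polynomials $V$ with $\|V-V_0\|_{C^s}<\epsilon$, and energies $\lambda=k^2+O(1)$ such that
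\begin{equation}\label{dense}
\N(\lambda+\nu)-\N(\lambda-\nu)\ge\nu^{3d/(\ell+1)},\qquad\nu=k^{-(s+1)(\ell+1)}.
\end{equation}
\end{proposition}

\subsection{Matrix model}

For each multi-index $\alpha\in\Z_{\ge0}^d$ with $|\alpha|\le\ell$ take a set $J_\alpha$ of $d+1$ indices. These sets are disjoint, and their union is $\{1,\dots,n\}$. We call $\omega=(\omega_1,\dots,\omega_n)\in(S^{d-1})^n$ \emph{balanced} if for each $\alpha$ the origin is an interior point of the convex hull of $\{\omega_j\colon j\in J_\alpha\}$. Balanced tuples form a non-empty open set. Put
\[
Q(p)=\diag(\omega_1\cdot p,\dots,\omega_n\cdot p)=\sum_{i=1}^dp_iQ_i,\qquad p\in\R^d.
\]

\begin{proposition}\label{p-model}
Let $\omega$ be balanced. There is a real symmetric matrix $W^0$, having $0$ as a simple eigenvalue, with the following property. For small $p$ and real symmetric $W$ near $W^0$ let $\sigma(p,W)$ be the eigenvalue of $Q(p)+W$ near $0$. Then the map which sends $W$ to the Taylor polynomial of degree $\ell$ of $\sigma(\cdot,W)$ at $p=0$ vanishes at $W^0$ and is a submersion there.
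\end{proposition}

\begin{proof}
For each $\alpha$ there is a unit vector $u_\alpha\in\R^n$, positive on $J_\alpha$ and zero elsewhere, with $\sum_ju_\alpha(j)^2\omega_j=0$. Let $\mathcal U$ be the span of these vectors. All the vectors $Q_iu_\alpha$ are orthogonal to $\mathcal U$. They are linearly independent, because the $\omega_j$ with $j\in J_\alpha$ span $\R^d$. Let $e_i$ be the unit multi-indices. Define $T\colon\mathcal U\to\mathcal U^\perp$ and, in the decomposition $\mathcal U\oplus\mathcal U^\perp$, the matrix $W^0$ by
\[
Tu_\alpha=-\sum_{i\colon\alpha_i\ge1}Q_iu_{\alpha-e_i},\qquad W^0=\begin{pmatrix}0&T^{\mathsf t}\\T&I\end{pmatrix}.
\]
Then $\ker T=\R u_0$. If $W^0(x\oplus y)=0$, then $y=-Tx$ and $T^{\mathsf t}Tx=0$, so $\ker W^0=\R u_0$.

For $u(p)=\sum_\alpha p^\alpha u_\alpha$ we have
\[
(Q(p)+W^0)u(p)=\sum_{|\alpha|=\ell}p^\alpha Q(p)u_\alpha=O(|p|^{\ell+1}).
\]
Hence $\sigma(p,W^0)=O(|p|^{\ell+1})$, and the unit eigenvector is $u(p)/|u(p)|+O(|p|^{\ell+1})$. The derivative of $\sigma(p,W)$ at $W^0$ in the direction $u_0u_\alpha^{\mathsf t}+u_\alpha u_0^{\mathsf t}$ is therefore $2p^\alpha|u(p)|^{-2}+O(|p|^{\ell+1})$. The Taylor polynomials of these functions span all polynomials of degree at most $\ell$.
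\end{proof}

\subsection{Choice of the directions}

We may assume that $V_0$ has mean zero. Let $\Theta_0$ be the set of its frequencies, and put $K=(s+1)(\ell+2)$.

The directions of the vectors of $\Gamma^*$ are dense in the sphere. So we can choose $\theta_1,\dots,\theta_n\in\Gamma^*\setminus0$, no two of them parallel and none parallel to an element of $\Theta_0$, and a balanced tuple $\omega^0$, such that
\[
\omega_j^0\cdot\theta_j=0,\qquad\omega^0_j\cdot\theta\ne0\quad\text{for }\theta\in\Theta\setminus\{\pm\theta_j\},\qquad\Theta:=\Theta_0\cup\{\pm\theta_1,\dots,\pm\theta_n\}.
\]
Let $b_\theta=b_\theta(t)$ be the Fourier coefficients of $V_t=V_0+2\sum_jt_j\cos(\theta_j\cdot x)$, and put
\begin{equation}
F_t(\omega_j)=\frac14\sum_{\theta\in\Theta}\frac{b_\theta b_{-\theta}|\theta|^2}{(\omega_j\cdot\theta)^2}=F_0(\omega_j)+\sum_i\frac{t_i^2|\theta_i|^2}{2(\omega_j\cdot\theta_i)^2},
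\end{equation}
where $F_0$ is the part of the sum over $\Theta_0$. Fix $f>\max_jF_0(\omega_j^0)$ and consider the system
\begin{equation}\label{system}
F_t(\omega_j)=f,\qquad j=1,\dots,n.
\end{equation}
Let $\omega\to\omega^0$ with $\omega_j\cdot\theta_j\neq0$ for all $j$. In the unknowns $y_j=\frac12t_j^2|\theta_j|^2(\omega_j\cdot\theta_j)^{-2}$ the system is linear, and its matrix tends to $I$. So it has a solution with positive bounded $y_j$, and then $t\to0$. Consequently, for all $\omega$ in a non-empty open set of balanced tuples, \eqref{system} has a real solution $t^0$ such that $\|V_{t^0}-V_0\|_{C^s}<\epsilon/2$ and the Jacobian matrix $J=(\partial F_t(\omega_j)/\partial t_i)_{j,i}$ at $t^0$ is invertible.

We impose two more requirements:
\begin{itemize}
\item[(a)] $\omega_j\cdot\theta\ne0$ for every $j$ and every non-zero sum $\theta$ of at most $K$ elements of $\Theta$;
\item[(b)] $|\sum_jn_j\omega_j|\ne1$ for all integers $n_j$ with $\sum n_j=1$ and $1<\sum|n_j|\le2K+1$.
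\end{itemize}
They exclude finitely many proper analytic subsets of $(S^{d-1})^n$; for (b) consider $\omega_j=\pm\omega_*$ with the sign of $n_j$. Note that by (b) the differences $\omega_i-\omega_j$, $i\ne j$, are non-zero and distinct.

Choose open sets $U_j$ such that all these properties hold on $\overline U_1\times\dots\times\overline U_n$. Condition~S then gives, after passing to a subsequence, $k\to\infty$ and points $\xi_j$ with
\begin{equation}\label{xi}
\xi_i-\xi_j\in\Gamma^*,\qquad|\xi_j|^2=k^2+o(k^{-2}),\qquad\xi_j/k\to\omega_j\in\overline U_j.
\end{equation}
From now on $\omega$ is this limit, and $t^0$, $J$, $W^0$ correspond to it. All constants are independent of $k$.

\subsection{Reduction to the model}

For a symmetric matrix $w$ with zero diagonal put
\begin{equation}\label{pot}
V=V_t+\sum_{i\ne j}w_{ij}e^{i(\xi_i-\xi_j)\cdot x}.
\end{equation}
We regard $A(\xi_1+q)$ as a matrix indexed by $\xi\in\xi_1+\Gamma^*$, with diagonal entries $(\xi+q)^2$. Its entry at $(\xi_i,\xi_j)$ is $w_{ij}$.

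Let $\Xi=\{\xi_1,\dots,\xi_n\}$. Let $\cB$ be the set of points which can be reached from $\Xi$ in at most $K$ steps, each step belonging to $\Theta\cup\{\xi_i-\xi_j\}$. The cardinality of $\cB$ is bounded. Each point of $\cB$ has the form $\sum n_j\xi_j+\theta$ with $\sum n_j=1$, $\sum|n_j|\le 2K+1$ and $\theta$ a sum of at most $K$ elements of $\Theta$. So by (a) and (b)
\begin{equation}\label{offshell}
\bigl||\xi|^2-k^2\bigr|\ge ck\qquad\text{for }\xi\in\cB\setminus\Xi.
\end{equation}

Put $E_0=k^2+fk^{-2}$. Compress $A(\xi_1+q)-E_0-z$ to $\cB$. By \eqref{offshell}, for complex parameters with $|q|\le c_1$ and $|z|,|w|,|t-t^0|\le1$, its block on $\cB\setminus\Xi$ has an inverse of norm $O(k^{-1})$. So the compression is singular if and only if its Schur complement on $\Xi$,
\begin{equation}\label{schur}
S(q,z,t,w)=\diag\bigl((\xi_j+q)^2-E_0-z\bigr)+w-\Sigma(q,z,t,w),
\end{equation}
is singular. Here $\Sigma$ is holomorphic and $\Sigma=O(k^{-1})$. For real parameters $S$ is Hermitian.

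First let $q=z=w=0$. Steps from $\Theta$ cannot join different points $\xi_j$ inside $\cB$, so $S$ is diagonal. Put $d_\theta=|\xi_j+\theta|^2-E_0=2\xi_j\cdot\theta+|\theta|^2+O(k^{-2})$. The Neumann series gives
\[
\Sigma_{jj}=\sum_{\theta\in\Theta}\frac{b_\theta b_{-\theta}}{d_\theta}-\sum_{\theta+\theta'+\theta''=0}\frac{b_\theta b_{\theta'}b_{\theta''}}{d_\theta d_{-\theta''}}+O(k^{-3}).
\]
Pairing $\theta$ with $-\theta$ shows that the first sum is $-k^{-2}F_t(\omega_j)+o(k^{-2})$. In the second sum we may replace each $d_\theta$ by $2\xi_j\cdot\theta$ at the cost of $O(k^{-3})$. After this the sum vanishes by cyclic symmetry, since $\frac1{x_1x_2}+\frac1{x_2x_3}+\frac1{x_3x_1}=0$ when $x_1+x_2+x_3=0$. By \eqref{xi},
\begin{equation}\label{shift}
k^2S_{jj}(0,0,t,0)\to F_t(\omega_j)-f
\end{equation}
uniformly for complex $|t-t^0|\le1$. Since $J$ is invertible, there is a real $t^*\to t^0$ with $S(0,0,t^*,0)=0$.

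Now put $a=k^{-s-1}$ and introduce variables $p$, $\sigma$ and a symmetric matrix $W$ by
\begin{equation}\label{scale}
q=\frac{ap}{2k},\qquad z=a\sigma,\qquad t=t^*+ak^2J^{-1}(W_{jj})_{j=1}^n,\qquad w_{ij}=aW_{ij}\quad(i\ne j).
\end{equation}
We claim that, uniformly for bounded complex $(p,\sigma,W)$,
\begin{equation}\label{limit}
a^{-1}S\to Q(p)+W-\sigma.
\end{equation}
Indeed, $ak^2\to0$, so \eqref{shift} and Cauchy's estimates give $S(0,0,t,0)=a\diag(W_{jj})+o(a)$. By Cauchy's estimates again, $\Sigma(q,z,t,w)-\Sigma(0,0,t,0)=O(a/k)$. Finally, $(\xi_j+q)^2-|\xi_j|^2=a\,\omega_j\cdot p+o(a)$.

\subsection{End of the proof}

Zero is a simple root of $\sigma\mapsto\det(W^0-\sigma)$. By \eqref{limit} and Rouch\'e's theorem, for $(p,W)$ in a fixed complex neighbourhood of $(0,W^0)$ the equation $\det S=0$ has exactly one small root $\sigma_k(p,W)$. This root is holomorphic, is real for real $(p,W)$, and converges to $\sigma(p,W)$ together with its derivatives. By Proposition~\ref{p-model} there are real $W_k\to W^0$ for which the Taylor polynomial of degree $\ell$ of $\sigma_k(\cdot,W_k)$ vanishes. Therefore $|\sigma_k(p,W_k)|\le C|p|^{\ell+1}$ for small $p$.

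Let $V$ be the potential \eqref{pot} corresponding to $W_k$. It is real, and for large $k$
\[
\|V-V_0\|_{C^s}\le\epsilon/2+o(1)+Cak^s<\epsilon.
\]
For each real $|p|\le a$ the compression of $A(\xi_1+q)$ to $\cB$ has an eigenvalue $E=E_0+O(a^{\ell+2})$. Let $u$ be a unit eigenvector. By \eqref{offshell} and induction, $u(\xi)=O(k^{-l})$ at the points which need at least $l$ steps to be reached from $\Xi$. Extend $u$ by zero. Only its values at the points which need $K$ steps contribute to $(A(\xi_1+q)-E)u$, so the norm of this vector is $O(k^{-K})=O(a^{\ell+2})$.

Thus for all $|q|\le a^2/(2k)$ the operator $A(\xi_1+q)$ has an eigenvalue at a distance less than $\nu=a^{\ell+1}$ from $E_0$. Hence
\[
\N(E_0+\nu)-\N(E_0-\nu)\ge c\,(a^2/k)^d\ge a^{3d},
\]
which is \eqref{dense}. Proposition~\ref{p-dense} and Theorem~\ref{t-above} are proved.

\section{Proof of Theorems~\ref{t-mean} and~\ref{t-below}(i)}\label{s-pos}

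\subsection{Preliminary analysis}

In this section $V$ is fixed, $k$ is large, $|E-k^2|\le1$, and $B=k^\varsigma$ with a small fixed $\varsigma>0$. The letter $\cc$ denotes exponents which depend only on $d$ and may change from line to line. Put
\[
\Omega=\{\xi\colon\bigl||\xi|^2-k^2\bigr|\le B\}.
\]
A \emph{chain} is a sequence of distinct points of $\Omega$, congruent modulo $\Gamma^*$, in which consecutive points are at a distance at most $B$. The following is Bourgain's lemma \cite{Bo,BM}.

\begin{proposition}
There is $\cc_0=\cc_0(d)$ such that for large $B$ every chain has at most $B^{\cc_0}$ points.
\end{proposition}

\begin{proof}
Let $l_r$ be the largest number of points in a chain whose steps span a space of dimension at most $r$; then $l_0=1$. Consider a chain with more than $l_{r-1}$ points whose steps span a space $\mathfrak V$ of dimension $r$. The steps between any $l_{r-1}+1$ consecutive points span $\mathfrak V$. So for each point $\xi$ of the chain there is a basis $\theta_1,\dots,\theta_r\in\Gamma^*$ of $\mathfrak V$ with $\xi+\theta_i\in\Omega$ and $|\theta_i|\le L:=Bl_{r-1}$. Then $|\xi\cdot\theta_i|\le2L^2$. Since $|\theta_1\wedge\dots\wedge\theta_r|\ge c$, the projection of $\xi$ to $\mathfrak V$ has length at most $CL^{d+1}$. All the points of the chain have the same projection to $\mathfrak V^\perp$. Hence $l_r\le C(Bl_{r-1})^{d(d+1)}$, and the claim follows by induction.
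\end{proof}

Put $R=B^{\cc_0+2}$, and take $\varsigma$ so small that $R\le k^{1/4}$. Let $A_R(\xi)$ be the compression of $A(\xi)$ to the points $\xi+\vartheta$ with $\vartheta\in\Gamma^*$, $|\vartheta|\le R$. Let $e_1(\xi)\le e_2(\xi)\le\dots$ be its eigenvalues; there are at most $CR^d$ of them. The matrix $A_R(\xi)-|\xi|^2$ depends on $\xi$ only through the diagonal terms $2\xi\cdot\vartheta$. By Rellich's theorem, each one-sided derivative of $e_j(\xi)-|\xi|^2$ in a direction $X$ equals
\begin{equation}\label{FH}
2X\cdot\kappa,\qquad\kappa=\sum_\vartheta|v(\vartheta)|^2\vartheta,
\end{equation}
where $v$ is some unit eigenvector for $e_j(\xi)$. In particular, $e_j(\xi)-|\xi|^2$ is Lipschitz with the constant $2R$. For $0<\delta\le1$ put
\[
\cF(\delta)=\bigl\{\xi\colon\bigl||\xi|^2-k^2\bigr|\le B+\delta,\ \ \min_j|e_j(\xi)-E|\le\delta\bigr\}.
\]
The $\delta/(3k)$-neighbourhood of $\cF(\delta)$ lies in $\cF(2\delta)$.

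\begin{proposition}\label{p-loc}
Let $k^{-M}\le\delta\le1$ with $M$ fixed, and let $\Pi$ be the spectral projector of $A(q)$ for the interval $[E-\delta/2,E+\delta/2]$. Then, uniformly in $q$ and in unit vectors $u$ in the range of $\Pi$,
\begin{equation}\label{loc}
\sum_{\xi\notin\cF(\delta)}(1+|\xi|/k)\,|u(\xi)|^2=o(1).
\end{equation}
In particular, $\rank\Pi\le2\,\#\bigl(\cF(\delta)\cap(q+\Gamma^*)\bigr)$.
\end{proposition}

\begin{proof}
We have $\|(|\xi|^2-k^2)u\|\le C$, so the points outside $\Omega$ contribute $O(B^{-2})$ to \eqref{loc}. Put $\Omega_q=\Omega\cap(q+\Gamma^*)$. Both $\#\Omega_q$ and $\rank\Pi$ are $O(k^d)$. So it suffices to show that $u(\xi_0)=O(k^{-\infty})$ when $\xi_0\in\Omega_q\setminus\cF(\delta)$ and $u$ is a unit eigenvector with an eigenvalue $E'$, $|E'-E|\le\delta/2$.

For $\xi\notin\Omega$ the eigenvalue equation gives
\[
|u(\xi)|\le\tfrac12\max_{|\theta|\le\sqrt B}|u(\xi-\theta)|+O(B^{-\infty}).
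\]
Iterating, we get $u(\xi)=O(k^{-\infty})$ at all the points whose distance from $\Omega_q$ is at least $B/4$.

Let $\mathcal C$ be the set of points joined to $\xi_0$ by chains. Let $\chi$ be the indicator function of the $B/2$-neighbourhood of $\mathcal C$; this neighbourhood lies within the distance $R$ from $\xi_0$. Consider $(A(q)-E')\chi u=[A(q),\chi]u$. The frequencies $|\theta|>B/8$ contribute $O(B^{-\infty})$ to its norm. The other frequencies involve only the values of $u$ at points whose distance from $\mathcal C$ is between $3B/8$ and $5B/8$. There are $O(R^d)$ such points, and their distance from $\Omega_q$ is at least $3B/8$. Hence $\|(A_R(\xi_0)-E')\chi u\|=O(k^{-\infty})$. The distance from $E'$ to the spectrum of $A_R(\xi_0)$ is at least $\delta/2$, so $\|\chi u\|=O(k^{-\infty})$.

The bound for the rank follows by summing \eqref{loc} over an orthonormal basis of the range of $\Pi$.
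\end{proof}

\subsection{Non-resonant zone}

From now on $\delta=k^{-M}$ with a fixed $M\ge1$. The \emph{resonant zone} $\cQ$ consists of those $q\in\R^d/\Gamma^*$ for which $\cF(2\delta)\cap(q+\Gamma^*)$ contains two points at a distance at least $k/2$.

Take a smooth non-negative partition of unity on $\R^d/\Gamma^*$, consisting of $O(r^{-d})$ functions $\phi_\iota$ with supports of diameter at most $r=\delta/(3k)$ and with $|\partial^\alpha\phi_\iota|\le C_\alpha r^{-|\alpha|}$. Let $\phi$ be the sum of those $\phi_\iota$ whose supports are not contained in $\cQ$. Then $0\le\phi\le1$, and $\phi=1$ outside $\cQ$. Define the measure
\[
\N_\phi(I)=(2\pi)^{-d}\int\phi(q)\,\#\{j\colon\lambda_j(q)\in I\}\,dq.
\]

\begin{proposition}\label{p-smooth}
On the interval $|\lambda-E|<\delta/4$ the measure $\N_\phi$ has a $C^1$ density $g_\phi$, and $|g_\phi'|\le(k/\delta)^{\cc_1}$, where $\cc_1=\cc_1(d)\ge d$.
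\end{proposition}

\begin{proof}
Let the support of $\phi_\iota$ contain a point $q_0\notin\cQ$. The points of $\cF(2\delta)\cap(q_0+\Gamma^*)$ have length $k+o(1)$ and are within $k/2$ of each other. So there is a unit vector $X$ such that $X\cdot\xi\ge0.4k$ for all $\xi\in\cF(\delta)\cap(q+\Gamma^*)$ and all $q$ in the support of $\phi_\iota$. Let $D$ be the multiplication by $X\cdot\xi$. By Proposition~\ref{p-loc}, for these $q$,
\begin{equation}\label{mourre}
\Pi D\Pi\ge\tfrac13k\,\Pi.
\end{equation}

Let $|\operatorname{Re}z-E|\le\delta/4$, $-1\le\operatorname{Im}z<0$ and $0<y\le y_0:=10^{-4}\delta/k$. Identifying $\ell^2(q+\Gamma^*)$ with $\ell^2(\Gamma^*)$, consider
\[
P=A(q+iyX)-z=A(q)-y^2-z+2iyD.
\]
We claim that $\|Pu\|\ge y\|u\|$. Suppose that $\|u\|=1$ and $\|Pu\|<y$. From $|\xi|\le k+k^{-1}\bigl||\xi|^2-k^2\bigr|$ we get $\|Du\|\le2k$ and $\|D\Pi\|\le2k$. On the range of $I-\Pi$ we have $|A(q)-y^2-z|\ge\delta/8$, so
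\[
\|(I-\Pi)u\|\le8\delta^{-1}(y+4yk)\le0.004.
\]
Together with \eqref{mourre} this gives $\langle Du,u\rangle\ge k/4$. Then $\operatorname{Im}\langle Pu,u\rangle\ge yk/2>y$, a contradiction.

The operator $P$ has a compact resolvent. So it is invertible, $\|P^{-1}\|\le1/y$, and $\|(1+|\xi|^2)P^{-1}\|\le Ck^2/y$. Put $j=d+1$. Since $\sum(1+|\xi|^2)^{-j}\le C$, we obtain $|\tr P^{-j}|\le C(k^2/y)^j$.

Take $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and put
\[
\tilde\phi(q,y)=\chi(y/y_0)\sum_{l=0}^j\frac{(iy)^l}{l!}\partial_X^l\phi_\iota(q).
\]
Then $|(\partial_X+i\partial_y)\tilde\phi|\le Cy^jy_0^{-j-1}$. The function $\tr P^{-j}$ is holomorphic in $X\cdot q+iy$. Stokes' formula on $0\le y\le y_0$ therefore gives
\[
\Bigl|\int\phi_\iota(q)\tr(A(q)-z)^{-j}\,dq\Bigr|\le C(k^2/y_0)^j.
\]
Summing over $\iota$, we get $|\int(\lambda-z)^{-d-1}\,d\N_\phi(\lambda)|\le(k/\delta)^\cc$. Take the imaginary part and let $\operatorname{Im}z\to0$. It follows that on our interval the $d$-th distributional derivative of the measure $\N_\phi$ is a function bounded by $(k/\delta)^\cc$. The mass of $\N_\phi$ on this interval is $O(k^d)$, and $d\ge2$. Interpolation between these two bounds gives the result.
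\end{proof}

Put $\eta=\delta(\delta/k)^{\cc_1}$ and
\begin{equation}
\cZ(E)=\bigl\{\xi\in\cF(2\eta)\colon\xi+\theta\in\cF(2\delta)\text{ for some }\theta\in\Gamma^*,\ |\theta|\ge k/4\bigr\}.
\end{equation}

\begin{corollary}\label{c-basic}
If $\N$ is differentiable at $E$, then
\begin{equation}\label{basic}
g(E)\ge\cN'(E)-C\eta^{-1}\mes\cZ(E)-C\delta.
\end{equation}
\end{corollary}

\begin{proof}
Since $\phi\le1$, we have $g(E)\ge g_\phi(E)$. Let $I=[E-\eta,E+\eta]$. Proposition~\ref{p-smooth} and \eqref{PS} give
\[
\N_\phi(I)=2\eta\bigl(g_\phi(E)+O(\delta)\bigr),\qquad\N(E+\eta)-\N(E-\eta)=2\eta\bigl(\cN'(E)+O(\delta)\bigr).
\]
By Proposition~\ref{p-loc}, applied with $2\eta$ in place of $\delta$, the two left-hand sides differ by at most
\[
C\int_\cQ\#\bigl(\cF(2\eta)\cap(q+\Gamma^*)\bigr)\,dq.
\]
For $q\in\cQ$ every point counted here belongs to $\cZ(E)$. So the integral is at most $\mes\cZ(E)$.
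\end{proof}

\subsection{Resonant zone}

\begin{proposition}\label{p-res}
For large $k$
\begin{gather}
\int_{k^2}^{k^2+1}\mes\cZ(E)\,dE\le\eta\,\delta k^\cc,\label{Zmean}\\
\mes\cZ(E)\le\eta\,\bigl(k^{-1}R^\cc+\delta k^\cc\bigr).\label{Zpoint}
\end{gather}
\end{proposition}

\begin{proof}
Fix $\theta\in\Gamma^*$ with $k/4\le|\theta|\le3k$, and fix indices $i,j$. There are at most $k^\cc$ such triples. Use the variable $\zeta=2\xi+\theta$, and put $f_-=e_i(\xi)$, $f_+=e_j(\xi+\theta)$. Then
\begin{equation}\label{fpm}
f_+-f_-=\zeta\cdot\theta+r_+-r_-,\qquad f_++f_-=\tfrac12(|\zeta|^2+|\theta|^2)+r_++r_-.
\end{equation}
By \eqref{FH} the directional derivatives of $r_\pm$ with respect to $\zeta$ have the form $X\cdot\kappa$, so $r_\pm$ are Lipschitz with the constant $R$. The set $\cZ(E)$ is covered by the sets $\cZ_{\theta ij}$ on which
\[
|f_--E|\le2\eta,\qquad|f_+-E|\le2\delta,\qquad\bigl||\xi|^2-k^2\bigr|\le2B,\qquad\bigl||\xi+\theta|^2-k^2\bigr|\le2B.
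\]
Put $X_1=\theta/|\theta|$. On $\cZ_{\theta ij}$ we have $|\zeta\cdot X_1|\le16B/k$.

\smallskip\emph{The mean bound.} A given point belongs to $\cZ_{\theta ij}$ for a set of $E$ of measure at most $4\eta$, and only if $|f_+-f_-|\le4\delta$. The function $f_+-f_-$ increases along $X_1$ with a slope at least $1$. So the points with $|f_+-f_-|\le4\delta$ and $|\xi|\le2k$ form a set of measure $O(\delta k^{d-1})$. This proves \eqref{Zmean}.

\smallskip\emph{Transversal points.} Call $\zeta_0\in\cZ_{\theta ij}$ \emph{transversal} if there is a unit vector $X_2\perp\theta$ along which $f_++f_-$ increases with a slope at least $R^3/k$ in the ball $|\zeta-\zeta_0|\le3/k$. Consider two points of the ball $|\zeta-\zeta_0|\le1/k$ which differ by $s_1X_1+s_2X_2$. By \eqref{fpm} the increments of our functions satisfy
\[
|\Delta(f_+-f_-)|\ge\tfrac18k|s_1|-2R|s_2|,\qquad|\Delta(f_++f_-)|\ge R^3k^{-1}|s_2|-3R|s_1|.
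\]
Adding the first inequality, multiplied by $48R/k$, to the second one, we get
\[
|\Delta(f_+-f_-)|+|\Delta(f_++f_-)|\ge k^{-1}(|s_1|+|s_2|).
\]
So on each section of the smaller ball by a plane parallel to $X_1,X_2$, the map $(f_-,f_+)$ has an inverse with a Lipschitz constant $O(k)$. The part of $\cZ_{\theta ij}$ in such a section has area $O(k^2\eta\delta)$. The transversal points are covered by $k^\cc$ such balls, so they contribute at most $\eta\delta k^\cc$ to \eqref{Zpoint}.

\smallskip\emph{Nearly opposite waves.} Let $\zeta'$ denote the projection of $\zeta$ to $\theta^\perp$. If $|\zeta_0|\ge10R$, then $\zeta_0$ is transversal with $X_2=\zeta_0'/|\zeta_0'|$. It remains to consider $|\zeta_0|<10R$. Then $\bigl||\theta|-2k\bigr|\le1$, and in the ball $|\zeta-\zeta_0|\le3/k$ we have
\[
2\xi=-\theta+O(R),\qquad2(\xi+\theta)=\theta+O(R),\qquad r_\pm=O(B).
\]
Write $\langle t\rangle=1+|t|$. The equation for either of the eigenvectors $v$ in \eqref{FH} now gives $\langle\theta\cdot\vartheta\rangle|v(\vartheta)|\le CR^2$. Hence the vectors $\kappa$ lie in the symmetric convex set
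\[
\cK_\theta=\text{convex hull of }\bigl\{R^{d+3}\langle\theta\cdot\vartheta\rangle^{-1}\vartheta\colon\vartheta\in\Gamma^*,\ |\vartheta|\le R\bigr\}.
\]
This set contains the ball of radius $2R^3/k$ about the origin. Let $\cK'_\theta$ be its projection to $\theta^\perp$.

Suppose that $\zeta_0'\notin3\cK_\theta'$. Then there is a unit vector $X_2\perp\theta$ with $X_2\cdot\zeta_0>3H$, where $H=\max_{\kappa\in\cK_\theta}X_2\cdot\kappa\ge2R^3/k$. The slope of $f_++f_-$ along $X_2$ is then at least $3H-3/k-2H\ge R^3/k$, so $\zeta_0$ is transversal.

Thus non-transversal points satisfy $|\zeta|<10R$ and $\zeta'\in3\cK_\theta'$. In the ball $|\zeta|<10R$ the function $f_-$ decreases along $X_1$ with a slope at least $k/2$. Therefore the total contribution of non-transversal points to \eqref{Zpoint} is at most
\begin{equation}\label{nontr}
\eta k^{-1}R^\cc\sum_{||\theta|-2k|\le1}\mes_{d-1}\cK'_\theta.
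\end{equation}

\smallskip\emph{Summation over $\theta$.} A symmetric polytope lies in the parallelepiped $\{\sum t_lz_l\colon|t_l|\le1\}$, where the $z_l$ are vertices with the largest absolute determinant. Apply this to $\cK_\theta'$. Complete the corresponding vectors $\vartheta_1,\dots,\vartheta_{d-1}$ to a basis of $\R^d$ by a vector $\vartheta_d\in\Gamma^*$ with $|\vartheta_d|\le R$. Since $\langle\theta\cdot\vartheta_d\rangle\le CkR$, we get
\[
\mes_{d-1}\cK'_\theta\le kR^\cc\sum_{\vartheta_1,\dots,\vartheta_d}\ \prod_{l=1}^d\langle\theta\cdot\vartheta_l\rangle^{-1},
\]
where the sum runs over all bases of $\R^d$ formed by vectors of $\Gamma^*$ of length at most $R$. There are at most $R^\cc$ of them. So it is enough to prove that for each such basis
\begin{equation}\label{sum}
\sum_{||\theta|-2k|\le1}\ \prod_{l=1}^d\langle\theta\cdot\vartheta_l\rangle^{-1}\le k^{-1}R^\cc.
\end{equation}

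At the cost of a factor $R^\cc$ we can replace the sum by the integral over the shell $\bigl||x|-2k\bigr|\le C$. Use the coordinates $y_l=x\cdot\vartheta_l$. Then $dx\le C\,dy$ and $x=\sum y_l\tau_l$, where the dual basis satisfies $|\tau_l|\le R^\cc$. Since $|x|^2=\sum y_l\,\tau_l\cdot x$, at each point of the shell there is $l$ such that
\[
|y_l|\ge kR^{-\cc}\qquad\text{and}\qquad\bigl|\partial|x|^2/\partial y_l\bigr|=2|\tau_l\cdot x|\ge kR^{-\cc}.
\]
As a function of $y_l$, $|x|^2$ is a quadratic polynomial, and in the shell it ranges over an interval of length $O(k)$. So, with the other coordinates fixed, such $y_l$ form a set of measure at most $R^\cc$, and on this set $\langle y_l\rangle^{-1}\le k^{-1}R^\cc$. The other $d-1$ integrations give $O(\log^{d-1}k)$. This proves \eqref{sum}. So \eqref{nontr} is at most $\eta k^{-1}R^\cc$, and \eqref{Zpoint} follows.
\end{proof}

\subsection{End of the proof}

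By \eqref{basic} and \eqref{Zmean}, the negative part of $g-\cN'$ has an integral at most $k^{\cc-M}$ over $[k^2,k^2+1]$. Here $M$ is arbitrary and $\cc$ does not depend on it. By \eqref{PS}, the integral of $g-\cN'$ itself is $O(k^{-\infty})$. So the same is true for $|g-\cN'|$, which proves Theorem~\ref{t-mean}.

By \eqref{basic} and \eqref{Zpoint},
\[
g(E)\ge\cN'(E)-Ck^{-1}R^\cc-Ck^{\cc-M}.
\]
Taking $\varsigma$ small and $M$ large proves Theorem~\ref{t-below}(i).

\section{Complements and Discussion}\label{s-disc}

\subsection{Sharpness of the lower bound}

We prove Theorem~\ref{t-below}(ii) with a potential of the form $U(x')+Y(x_d)$, where $x'\in\R^{d-1}$. The idea is to let a gap of the second operator absorb a spike \eqref{spike} of the first one.

Fix a $\pi\Z^{d-1}$-periodic potential $U$ given by Theorem~\ref{t-above}. Let $n$ be its integrated density of states, and put $\mu(y,r)=n(y+r)-n(y-r)$. For $Y\in C^\infty(\R/\pi\Z;\R)$ let $\lambda_j(q;Y)$ be the band functions of $-\partial^2+Y$. The mean value over $[E-r,E+r]$ of the density of states for $U+Y$ is
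\begin{equation}\label{G}
G_Y(E,r)=\frac1{4\pi r}\int_{\R/2\Z}\sum_j\mu\bigl(E-\lambda_j(q;Y),r\bigr)\,dq.
\end{equation}
For $m\ge3$ let $\mathcal O_m$ be the set of $Y$ for which there are $E>m$ and $0<r<E^{-d}$ with
\begin{equation}\label{dip}
G_Y(E,r)<G_Y(E,E^{-d})-E^{-1/2-1/m}.
\end{equation}
This set is open. By \eqref{PS}, $G_Y(E,E^{-d})=\cN'(E)+O(E^{-1})$ for each fixed $Y$. So if $Y$ belongs to all the sets $\mathcal O_m$, then \eqref{below} fails with every $\sigma<0$. By Baire's theorem it suffices to show that $\mathcal O_m$ is dense.

Fix a trigonometric polynomial $Y_0$, a large integer $s$, and $0<\epsilon\le\min\bigl(10^{-4},1/(m(s+1))\bigr)$.

\smallskip\emph{Choice of a spike.} For large $m'$ Theorem~\ref{t-above} gives $y_0>m'$ and $\nu<y_0^{-m'}$ with $\mu(y_0,\nu)>\nu^{1/m'}$. Let $r$ maximize $\mu(y_0,\rho)\rho^{-\epsilon}$ over $\rho\in[\nu,1]$, and put $\mu_0=\mu(y_0,r)$. The maximum is at least $\nu^{-\epsilon/2}\ge y_0^{m'\epsilon/2}$, while $\mu_0\le Cy_0^d$. So, as $m'\to\infty$,
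\[
y_0=r^{-o(1)},\qquad\mu_0\ge r^\epsilon,\qquad\mu(y_0,\rho)\le(\rho/r)^\epsilon\mu_0\quad(r\le\rho\le1).
\]
Integration by parts yields
\begin{equation}\label{tail}
\int_{r<|y-y_0|\le1}\frac{r\,dn(y)}{|y-y_0|}\le2\epsilon\mu_0+Cry_0^d.
\end{equation}
Put $w=5r$, $k=\lceil w^{-1/(s+1)}\rceil$ and $Y=Y_0+2w\cos2kx_d$. Then $y_0=k^{o(1)}$, and $Y\to Y_0$ in $C^s$.

\smallskip\emph{Opening of a gap.} For $\bigl||\xi|-k\bigr|\le1/4$ compress the Fourier matrix of $-\partial^2+Y_0$ to the points of $\xi+2\Z$ within $\sqrt k$ of $\xi$. The compression has one eigenvalue $\Lambda(\xi)=\xi^2+O(1)$ within $2k$ of $k^2$. It is even in $\xi$, and $\Lambda'(\xi)=2\xi+O(\sqrt k)$. The unit eigenvector $\psi_\xi$ has weight $1+O(1/k)$ at $\xi$, and gains a factor $O(1/k)$ with each step away from $\xi$ by a frequency of $Y_0$. Extended by zero, it is therefore an eigenvector of the full matrix up to $O(k^{-\infty})$.

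Let $q=k+t$ with $|t|\le1/4$. The full matrix has two eigenvalues near $k^2$, separated from the others by at least $k$. Up to $O(k^{-\infty})$ their spectral subspace is spanned by $\psi_{k+t}$ and $\psi_{-k+t}$. In this basis $2w\cos2kx_d$ has a zero diagonal and an off-diagonal entry of modulus $\tilde w=w(1+O(1/k))$.

Let $\Lambda_0(t)$ be the upper of these two eigenvalues for $t>0$ and the lower one for $t<0$. Define $\Lambda_1(t)$ in the same way for $Y$. With $z=\frac12(\Lambda(k+t)-\Lambda(k-t))$, first order perturbation theory gives
\begin{equation}\label{gap}
\begin{aligned}
\Lambda_0(t)&=\Lambda(k+t)+O(k^{-\infty}),\\
\Lambda_1(t)&=\Lambda(k+t)+\sgn t\,\bigl(\sqrt{z^2+\tilde w^2}-|z|\bigr)+O(w^2).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{gap2}
|\Lambda_1(t)-\Lambda(k)|=(1+o(1))\sqrt{z^2+\tilde w^2}>2r.
\end{equation}

\smallskip\emph{Counting.} Put $E=\Lambda(k)+y_0$. The band functions are even in $t$. So the two bands over $|t|\le1/4$ contribute
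\[
\frac1{2\pi r}\int\bigl(l_1(y)-l_0(y)\bigr)\,dn(y),\qquad l_i(y)=\mes\{t\colon|\Lambda_i(t)+y-E|\le r\},
\]
to $G_Y(E,r)-G_{Y_0}(E,r)$. Only $|y|\le k$ contribute to this integral.

For $|y-y_0|\le r$ we have $l_1=0$ by \eqref{gap2}, while $l_0\ge r/(2k)$. Now let $|y-y_0|>r$ and $|\Lambda_1(t)+y-E|\le r$. By \eqref{gap2}, $|y-y_0|\le3\sqrt{z^2+\tilde w^2}$. So by \eqref{gap}
\[
|\Lambda_1(t)-\Lambda(k+t)|\le\frac{80r^2}{|y-y_0|}+O(r^2).
\]
Since $\Lambda'\ge k$, this gives $l_1-l_0\le160r^2/(k|y-y_0|)+O(r^2)$. By \eqref{tail} the contribution of the two bands is at most $-\mu_0/(8\pi k)+rk^\cc$.

All other eigenvalues $\lambda=\lambda_j(q;Y_0)$ satisfy $|\lambda-k^2|\ge k/4$, and they move by at most $2w$ when $Y_0$ is replaced by $Y$. Those above $k^2$ contribute nothing to \eqref{G}. For those below $k^2$ we have $E-\lambda\ge k/5$. By \eqref{PS} for $U$, there $\mu(E-\lambda,r)$ differs by $O(k^{-\infty})$ from a function of $\lambda$ with a derivative $O(rk^\cc)$. So they change $G$ by at most $rk^\cc$. Altogether, for large $s$,
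\[
G_Y(E,r)-G_{Y_0}(E,r)\le-\frac{\mu_0}{8\pi k}+rk^\cc\le-ck^{-1-1/m}.
\]
Finally, apply \eqref{PS} to the fixed potential $U+Y_0$ and use $|Y-Y_0|\le2w$. For large $s$ this gives $G_{Y_0}(E,r)-G_Y(E,E^{-d})=O(E^{-1})$. Since $E\sim k^2$, inequality \eqref{dip} holds for large $m'$. Theorem~\ref{t-below}(ii) is proved.

\subsection{Lattices satisfying Condition S}\label{s-lattices}

If $\Gamma$ is rational, so is $\Gamma^*$. Fix $u\in\Gamma^*\setminus0$. The reflections $u-2(u\cdot\theta)|\theta|^{-2}\theta$, $\theta\in\Gamma^*\setminus0$, belong to $\mathbb Q\Gamma^*$ and are dense in the sphere of radius $|u|$. Choose one of them in each set $|u|U_j$, and multiply them by a large common denominator. This gives points of $\Gamma^*$ lying exactly on one sphere.

For fixed $U_j$ and $\epsilon$ the requirement of Condition S is an open condition on $\Gamma$, and rational lattices are dense. It is enough to consider countably many $U_j$ and $\epsilon$. So Condition S holds for a residual set of lattices.

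For $d\ge5$ we use Kendall's method of a random shift \cite{Ke}. Put $\rho=k^{-7/2}$ and
\[
f(\xi)=\chi(\xi/|\xi|)\,\psi\bigl((|\xi|-k)/\rho\bigr),
\]
where $\chi\in C_0^\infty(U_j)$ and $\psi\in C_0^\infty(-1,1)$ are non-negative and non-zero. The mean value in $q$ of $\sum_{\theta\in\Gamma^*}f(q+\theta)$ is of order $\rho k^{d-1}\ge k^{1/2}$. Stationary phase on the sphere and one integration by parts in $|\xi|$ give
\[
|\hat f(\gamma)|\le C\rho\,(k/|\gamma|)^{(d-1)/2}(1+\rho|\gamma|)^{-1},\qquad\gamma\in\Gamma\setminus0.
\]
By Parseval's identity the variance is $O(\rho k^{d-1})$. Hence the set of $q$ for which the sum vanishes has measure $o(1)$. So for large $k$ there is one $q$ for which the sums corresponding to all $U_j$ are positive. On the support of $f$ we have $|\xi|^2-k^2=O(k^{-5/2})$, as required.

\subsection{Semiclassical form and open questions}

The operator $-h^2\Delta+h^2V$ belongs to the class considered in \cite{Iv1}, with $\varepsilon=h^2$, and its integrated density of states at the level $\tau$ is $\N(\tau/h^2)$. So Theorem~\ref{t-above} shows that the differentiated formula (3.15) of \cite{Iv1} is false in general. It also shows that the restriction $\nu\ge h^M$ on the step in formula (3.14) there is exact: it cannot be replaced by $\nu\ge\nu_0(h)$ with any $\nu_0(h)=O(h^\infty)$.

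Theorem~\ref{t-above} is a statement about high energies. At the edges of spectral gaps the band functions of a generic potential are non-degenerate \cite{TY}.

We leave three questions open. First, does Theorem~\ref{t-above} hold for every lattice when $d\le4$? Second, what is the best exponent in \eqref{below} for $d=2$? Third, our potentials are generic in the sense of category, and the construction does not give analytic ones. For $d\ge3$ we do not know whether \eqref{question} holds for analytic potentials, or for almost every potential with respect to a Gaussian measure on $C^\infty$.

\end{document}
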